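\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\e{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}[Proposition]{Note}

\title{Dyadic expansions from Riemann sums:\\ a short proof of convergence in a cut plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo, Costin and Costin showed that the Laplace transform of a function with one branch point is the sum of a double factorial series, geometrically convergent in a cut plane. We give a short proof. The outer sum telescopes the Riemann sums of a Stieltjes integral, and the inner sums are Euler transforms. Both operations are valid in the whole cut plane.

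We also recover the formulas and estimates for the remainders, except for one group of bounds near the cut. We show that these bounds are false, and replace them by bounds with an optimal exponential factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Factorial series and dyadic series}
A divergent asymptotic series can often be rearranged into a convergent factorial series $\sum_m c_m/(x)_m$, where $(x)_m=x(x+1)\cdots(x+m-1)$; see \cite{Norlund,Weniger}. As a rule the new series converges only in a half-plane, and at a power rate. O.~Costin and R.~D.~Costin \cite{CC} removed both restrictions by adding up factorial series in the variables $x,2x,4x,\dots$.

The general result on such \emph{dyadic series} is Theorem 9 of Castillo, Costin and Costin \cite{CCC} (numbers refer to the arXiv version). If $F$ has a single branch point and decays at infinity, then its Laplace transform has a dyadic expansion in a plane cut along a ray, with explicit coefficients and remainders. Their Theorem 13 adds that convergence is uniform on compact sets. These two theorems are our subject.

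\subsection{Earlier proofs}
The only proof of the general theorem known to us is that of \cite{CCC}. It decomposes the Cauchy kernel by a dyadic identity and takes Laplace transforms, which gives Lerch functions in a half-plane. Their factorial series are then controlled by a contraction in a weighted sequence space, Stirling's formula and steepest descent. The remainders are continued to the cut plane by moving contours, and uniform convergence is argued separately. The earlier paper \cite{CC} uses integration by parts and Laplace's method, one scale $2^kx$ at a time.

\subsection{Why a cut plane, and why powers of two?}
By Cauchy's formula it is enough to expand
\begin{equation}\label{E}
E(a,y)=\int_0^\infty\frac{\e^{-au}}{y+u}\,du ,\qquad \Re a>0,\quad y\in D:=\CC\setminus(-\infty,0].
\end{equation}
This integral already lives in a cut plane, and so do its Riemann sums. Halving the mesh changes a Riemann sum by an alternating series, and summation by parts turns that series into a factorial series. Halving repeatedly produces the dyadic expansion. None of the asymptotic or fixed point methods above is needed.

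\subsection{Overview of the paper}
Section \ref{main} contains three short lemmas, then Theorem \ref{thm} and its proof. That theorem contains all of \cite[Theorems 9 and 13]{CCC} \emph{except} the bounds on the inner remainders for arbitrary truncation order outside the half-plane $\Re y>0$. Those bounds are false as printed. They are disproved and corrected in \S\ref{near}. We do not treat the results of \cite{CCC} on operators or on several singularities.

The Cauchy representation, the constants $c_0,c_1$ with the inequalities behind them, and the integration by parts for the remainders come from \cite{CCC,CC}. Euler's transformation \cite[Part II, Ch.~1]{Euler} and the even--odd splitting are classical; for the Lerch series see \cite[Theorem 2.1, Lemma 2.3]{GS}. Repeated splitting also underlies Vacca's series for Euler's constant \cite{Vacca}. The telescoping sum in Lemma \ref{euler} is Waring's; see \cite{Weniger} for it and for the beta integral in Lemma \ref{major}.

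Lemma \ref{riemann} is the Laplace transform of the dyadic identity, whose operator form Castillo has since developed \cite{Cas1,Cas2}. The sampled resolvents in the title of \cite{Cas2} suggest the same link with Riemann sums. We have not compared the two treatments, and claim no priority for that link. Our contribution is this route to the theorem, the estimates \eqref{asym} and \eqref{maj}, and \S\ref{near}.

\section{Dyadic series from Riemann sums}\label{main}

We write $T_m(Y)=(m-1)!/(Y)_m$, so that
\begin{equation}\label{T}
T_{m+1}(Y)=T_m(Y)-T_m(Y+1)=\frac{m}{Y+m}\,T_m(Y).
\end{equation}

\subsection{Halving the mesh}
Put
\[
w_0=\e^{-a},\qquad w_k=-\e^{-a/2^k}\ \ (k\ge1),\qquad
\Phi(w,Y)=\sum_{j\ge0}\frac{w^j}{Y+j},\qquad S_k=\sum_{j\ge0}\frac{\e^{-aj/2^k}}{2^ky+j}.
\]

\begin{Lemma}\label{riemann}
For $\Re a>0$, $y\in D$ and $N\ge1$ we have $S_0=\Phi(w_0,y)$ and
\[
S_{N-1}-E(a,y)=\sum_{k\ge N}\Phi(w_k,2^ky).
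\]
\end{Lemma}

\begin{proof}
$S_k$ is the Riemann sum of \eqref{E} with mesh $2^{-k}$, so $S_k\to E$ by dominated convergence. The terms of $S_k$ with $j$ even add up to $\frac12S_{k-1}$. Hence $S_{k-1}-S_k=\Phi(w_k,2^ky)$, and the sum telescopes.
\end{proof}

\subsection{Euler's transformation}

\begin{Lemma}\label{euler}
Let $|w|<1$, $z=w/(w-1)$ and $Y\in D$. For $n\ge0$ put
\begin{equation}\label{rho}
\rho_n=z^n\sum_{j\ge0}w^j\,T_{n+1}(Y+j),\qquad\text{so that }\rho_0=\Phi(w,Y).
\end{equation}
Then
\begin{gather}
\rho_n-\rho_{n+1}=(1-z)z^n\,T_{n+1}(Y),\label{step}\\
\rho_n=z^n\,T_n(Y)(1+\varepsilon_n),\qquad |\varepsilon_n|\le\frac{2|Y|}{n-2|Y|}\quad\text{for }n>2|Y|.\label{asym}
\end{gather}
If $|z|<1$, then $\rho_n=\sum_{m>n}(1-z)z^{m-1}T_m(Y)$.
\end{Lemma}

\begin{proof}
Let $A_m=\sum_jw^jT_m(Y+j)$. By \eqref{T}, $(1-w)A_m=T_m(Y)-wA_{m+1}$. Since $1/(1-w)=1-z$, this is \eqref{step}.

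Put $\nu=|Y|$ and $\sigma=n-\nu>\nu$. From $(Y)_j(Y+j)_{n+1}=(Y)_n(Y+n)_{j+1}$ we get
\[
\rho_n=z^n\,T_n(Y)\sum_{j\ge0}w^j\frac{n\,(Y)_j}{(Y+n)_{j+1}} .
\]
The term $j=0$ differs from $1$ by at most $\nu/\sigma$. The remaining terms contribute at most
\[
\sum_{j\ge1}\frac{n\,(\nu)_j}{(\sigma)_{j+1}}
=\frac n{\sigma-\nu}\sum_{j\ge1}\left(\frac{(\nu)_j}{(\sigma)_j}-\frac{(\nu)_{j+1}}{(\sigma)_{j+1}}\right)
\le\frac{n\nu}{\sigma(\sigma-\nu)} .
\]
The two bounds add up to $2\nu/(n-2\nu)$. Finally, if $|z|<1$ then $z^nT_n(Y)\to0$ by the ratio test. So $\rho_n\to0$, and we may sum \eqref{step}.
\end{proof}

\subsection{A majorant for the double series}
As in \cite{CCC}, fix $\beta=|\beta|\e^{ib}$ with
\begin{equation}\label{beta}
b\in[\tfrac\pi2,\tfrac{3\pi}2],\qquad 0<|\beta|\le\pi,\qquad c_\beta:=\e^{-\Re\beta}-2\cos(\Im\beta)>0 .
\end{equation}
From now on $a=|\beta|t-\beta$ with $t\ge0$, and $z_k=w_k/(w_k-1)$. Thus $\Re a\ge-\Re\beta\ge0$ and $|\Im a|\le\pi$, and
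\begin{equation}\label{z}
\begin{aligned}
|z_0|^{-2}&=|1-\e^{a}|^2=1+\e^{\Re a}\big(\e^{\Re a}-2\cos(\Im\beta)\big)\ge1+c_\beta,\\
|z_k|^{-2}&=|1+\e^{a/2^k}|^2\ge2+2\cos(\pi/2^k)\qquad(k\ge1).
\end{aligned}
\end{equation}
Consequently, for all $t\ge0$ and $k\ge0$,
\begin{equation}\label{c}
|z_k|\le c_1:=\max\big\{(1+c_\beta)^{-1/2},\,2^{-1/2}\big\}<1,\qquad |1-z_k|\le 1/c_0,
\end{equation}
where $c_0:=\inf_{t,k}|1-w_k|\in[\frac12,1]$. The terms of our double series are
\[
\tau_{m,k}(t,y)=(1-z_k)\,z_k^{m-1}\,T_m(2^ky),\qquad m\ge1,\ k\ge0 .
\]

\begin{Lemma}\label{major}
For each compact $K\subset D$ there are $C$ and $r<1$ such that
\begin{equation}\label{maj}
|\tau_{m,k}(t,y)|\le C\,2^{-k}r^m\qquad\text{for all }m\ge1,\ k\ge0,\ t\ge0,\ y\in K.
\end{equation}
\end{Lemma}

\begin{proof}
Choose $\varphi_0<\pi/2$ with $|\arg y|\le2\varphi_0$ on $K$. On the closed sector $|\arg q|\le\varphi_0$, the function $|1-\e^{-q}|$ is everywhere less than $2$ and tends to $1$ at infinity. So its supremum $M$ is less than $2$. For $y\in K$ take $\varphi=-\frac12\arg y$. Then $\Re(y\e^{i\varphi})\ge\delta:=\cos\varphi_0\min_K|y|>0$, and
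\[
|T_m(2^ky)|=\left|\int_0^{\infty\e^{i\varphi}}\e^{-2^kyq}(1-\e^{-q})^{m-1}dq\right|\le\frac{M^{m-1}}{2^k\delta}.
\]
(The integral formula follows from \eqref{T} by induction on $m$.)

Fix $r$ with $\max\{M/2,c_1\}<r<1$. By \eqref{z}, $M|z_k|\le r$ for all $t$ and all large $k$, which gives \eqref{maj} for those $k$. For each of the finitely many other $k$, it follows from $|z_k|\le c_1$, because $T_{m+1}(2^ky)/T_m(2^ky)\to1$ uniformly on $K$.
\end{proof}

We define the remainders as tails:
\[
\rho_{n,k}(t,y)=\sum_{m>n}\tau_{m,k},\qquad R_N(t,y)=\sum_{k\ge N}\rho_{0,k}.
\]
By Lemma \ref{major} they are analytic in $y\in D$ and continuous in $t\ge0$. When $\Re a>0$, Lemma \ref{euler} identifies $\rho_{n,k}$ with \eqref{rho} for $w=w_k$, $Y=2^ky$. Lemma \ref{riemann} then gives $R_N=S_{N-1}-E$.

\subsection{Dyadic series for functions with one branch point}
Let $\theta=\pi-b$ and $s=1+t\e^{i\theta}$, so that $a=-\beta s$. The hypotheses on $F$ are those of \cite{CCC}:
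\begin{enumerate}
\item $F$ is analytic off the cut $1+\e^{i\theta}[0,\infty)$, and continues analytically across both of its sides;
\item $p=1$ is an integrable branch point;\footnote{We take this to mean what the Cauchy step in \cite{CCC} requires: the boundary values are integrable near $1$, and $\oint_{|p-1|=\epsilon}|F||dp|\to0$ along some sequence $\epsilon\to0$. By Fubini's theorem, the latter holds whenever $\int_0^1|F(1+u\e^{i\psi})|\,du$ is bounded in $\psi$.}
\item $F(p)=O(|p|^{-\alpha})$ at infinity, for some $\alpha>1$.
\end{enumerate}
The jump of $F$ across the cut defines a finite complex measure on $[0,\infty)$,
\[
d\mu(t)=\frac{\e^{i\theta}}{2\pi i}\Big[F(1+t\e^{i\theta^+})-F(1+t\e^{i\theta^-})\Big]dt .
\]

\begin{Theorem}\label{thm}
Assume \eqref{beta} and {\rm(1)--(3)}. Write $y=x/\beta$ and $Y=2^ky$, and let
\[
f(x)=\int_0^{\infty\e^{-ib}}\e^{-xp}F(p)\,dp\qquad(\Re y>0).
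\]

{\rm(i)} The function $f$ continues analytically to $\CC\setminus\beta(-\infty,0]$, where
\begin{gather}
f(x)=\sum_{k\ge0}\sum_{m\ge1}\frac{(m-1)!}{(2^kx/\beta)_m}\,d_{m,k},\label{series}\\
d_{m,0}=\int\frac{\e^{\beta s(m-1)}}{(\e^{\beta s}-1)^m}\,d\mu,\qquad
d_{m,k}=\int\frac{\e^{\beta s(m-1)/2^k}}{(\e^{\beta s/2^k}+1)^m}\,d\mu\quad(k\ge1).\notag
\end{gather}
The terms have poles only on $\beta(-\infty,0]$. On each compact set off this ray they are $O(2^{-k}r^m)$ for some $r<1$, so convergence is absolute, uniform and geometric. For $n,\ell,N\ge1$,
\begin{equation}\label{trunc}
f(x)=\sum_{m=1}^{n}d_{m,0}T_m(y)+\sum_{k=1}^{N-1}\sum_{m=1}^{\ell}d_{m,k}T_m(2^ky)
+\int\Big(-\rho_{n,0}+\sum_{k=1}^{N-1}\rho_{\ell,k}+R_N\Big)d\mu .
\end{equation}

{\rm(ii)} Let $\Gamma=\RR^+$ if $\Re y>0$, or $\Gamma=\mp i\RR^+$ if $\pm\Im y>0$. With $h=2^{1-N}$,
\begin{align}
\rho_{n,k}&=\frac{(-w_k)^n\,n!}{(Y)_n}\int_\Gamma\frac{\e^{-(Y+n)q}}{(1-w_k\e^{-q})^{n+1}}\,dq,\label{intrho}\\
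R_N&=\int_\Gamma\e^{-yq}\left(\frac{h}{1-\e^{-h(a+q)}}-\frac1{a+q}\right)dq.\label{intR}
\end{align}
When $t=\Re\beta=0$ the vertical contours can meet poles, and only $\Gamma=\RR^+$ is allowed.

\smallskip
The following estimates hold for all $t\ge0$ and $k\ge0$.

{\rm(iii)} For $y\in D$ and $n>2|Y|$,
\[
\rho_{n,k}=z_k^n\,\frac{(n-1)!}{(Y)_n}\,(1+\varepsilon),\qquad|\varepsilon|\le\frac{2|Y|}{n-2|Y|}.
\]

{\rm(iv)} For $\Re y>0$ and all $n,N\ge1$,
\[
|\rho_{n,k}|\le\frac{c_1^n\,n!}{c_0\,|(Y)_n|\Re Y},\qquad |R_N|\le\frac1{2^{N-1}\Re y}.
\]

{\rm(v)} If $N\ge2$ and $2^N|\Im y|\ge12$, then $|R_N|\le1/(2^{N-1}|\Im y|)$.
\end{Theorem}

\begin{Note}
To compare with \cite{CCC}, substitute $w_0=\e^{\beta s}$ and $w_k=-\e^{\beta s/2^k}$. Then \eqref{intrho} and \eqref{intR} are the remainders defined there, and our $c_0$ is the best value of their $c_0$. Since $c_0\le1$, parts (iv) and (v) give their estimate of $R_N$ on the whole region $\{\Re y>c\}\cup\{|\Im y|>c\}$ as soon as $2^N\ge\max\{4,12/c\}$. The first sum in \eqref{trunc} ends at $n$, as in their proof; the $n-1$ in their statement is a misprint.
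\end{Note}

\begin{Note}
The proof applies to $F(p)=\int(s-p)^{-1}d\mu(t)$ for any finite complex measure $\mu$. Simple poles are therefore included. The unit mass at $t=0$ gives the expansion of the exponential integral.
\end{Note}

\subsection{Proof of Theorem \ref{thm}}
We assume $\Re a>0$. The one remaining case, $t=\Re\beta=0$, follows by letting $t\downarrow0$: the remainders are continuous in $t$, and on $\RR^+$ all denominators stay away from $0$.

Let $\Gamma$ be any polygonal path from $0$ to $\infty$ in $\Re q\ge0$, ending in a ray on which $\Re(yq)\to+\infty$. For $u\ge0$ we have $|\e^{-uq}|\le1$ on $\Gamma$, and
\begin{equation}\label{G}
\frac1{y+u}=\int_\Gamma\e^{-(y+u)q}\,dq;\qquad\text{hence}\qquad E(a,y)=\int_\Gamma\frac{\e^{-yq}}{a+q}\,dq
\end{equation}
by Fubini's theorem.

\medskip
\emph{The expansion: part} (i). Cauchy's formula on a keyhole contour gives $F(p)=\int(s-p)^{-1}d\mu$, the two circles dropping out by (2) and (3). On the ray $p=q/\beta$, $q\ge0$, we have $\beta(s-p)=-(a+q)$ and $|a+q|\ge|\beta|$. So for $\Re y>0$, Fubini's theorem, \eqref{G} and Lemmas \ref{riemann} and \ref{euler} give
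\[
f(x)=-\int E(a,y)\,d\mu=\int\Big(-\sum_{m\ge1}\tau_{m,0}+\sum_{k\ge1}\sum_{m\ge1}\tau_{m,k}\Big)d\mu .
\]
By Lemma \ref{major} the right side is analytic for $y\in D$ and may be integrated term by term. Now $-\int\tau_{m,0}\,d\mu=d_{m,0}T_m(y)$, and $\int\tau_{m,k}\,d\mu=d_{m,k}T_m(2^ky)$ for $k\ge1$. This proves \eqref{series}, the bound on its terms, and \eqref{trunc}.

\medskip
\emph{Formulas for the remainders: part} (ii). Insert \eqref{G} in $R_N=S_{N-1}-E$ and in $\rho_{0,k}=\Phi(w_k,Y)$, and sum the geometric series. This gives \eqref{intR}, and \eqref{intrho} for $n=0$. For general $n$, put
\[
Z(q)=\frac{w_k\e^{-q}}{w_k\e^{-q}-1},\qquad I_n=\int_\Gamma\e^{-Yq}Z^n(1-Z)\,dq .
\]
The right side of \eqref{intrho} is $n!\,I_n/(Y)_n$. The function $Z$ is bounded on $\Gamma$, with $Z(0)=z_k$ and $Z'=-Z(1-Z)$. Integrating the derivative of $\e^{-Yq}Z^n(1-Z)$ along $\Gamma$, we find
\[
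(Y+n)I_n-(n+1)I_{n+1}=(1-z_k)z_k^n .
\]
Thus $n!\,I_n/(Y)_n$ obeys the recurrence \eqref{step}, and so equals $\rho_{n,k}$ for every $n$.

\medskip
\emph{Estimates: parts} (iii)--(v). Part (iii) is \eqref{asym}.

For $q\ge0$, $Z(q)$ is $z_k$ with $t$ increased by $2^kq/|\beta|$. So \eqref{c} gives $|I_n|\le c_1^n/(c_0\Re Y)$ when $\Re y>0$. For $k\ge1$ we have $\Re w_k\le0$, hence $|1-Z|\le1$ and $|\rho_{0,k}|\le1/\Re Y$. Summing over $k\ge N$ completes (iv).

For (v), let $k\ge N$ and $\eta=|\Im Y|\ge12$, and drop the index $k$. By \eqref{step} and \eqref{rho},
\[
\rho_0=(1-z)\big(T_1(Y)+zT_2(Y)\big)+z^2\sum_{j\ge0}w^jT_3(Y+j).
\]
Since $T_2(Y+j)=\int_j^{j+1}(Y+u)^{-2}du$, we have
\[
\sum_{j\ge0}|T_3(Y+j)|\le\frac2\eta\sum_{j\ge0}|T_2(Y+j)|\le\frac2\eta\int_\RR\frac{du}{u^2+\eta^2}=\frac{2\pi}{\eta^2}.
\]
Also $|z|=|w||1-z|\le|w|\le1$, and $|1-w|\ge1+|w|/\sqrt2$ because $|\arg(-w)|\le\pi/4$. Therefore
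\[
|\rho_0|\le\frac1\eta\cdot\frac{1+(1+2\pi)|w|/\eta}{1+|w|/\sqrt2}\le\frac1\eta .
\]
Summing over $k\ge N$ gives (v). \qed

\section{Bounds for arbitrary $n$ near the cut}\label{near}

The last two estimates in \cite[Theorem 9]{CCC} have the form
\begin{equation}\label{B}
|\rho_{n,k}|\le B\,\frac{c_1^n\,n!}{|(Y)_n|}.
\end{equation}
For $\Re y>c$ they have $B=1/(c_0\Re Y)$, which is Theorem \ref{thm}(iv). For $\Re y\le c<|\Im y|$, with $c>0$ arbitrary, they assert $B=1/(c_0|\Im Y|)$ for every $n$. The argument given there uses on the imaginary axis inequalities that were proved for real $q$. We now show that a bound of this shape survives when $\Re y\ge0$ or $n$ is large, and that in general an exponential factor must be added.

\begin{Proposition}\label{sharp}
{\rm(a)} For $y\in D$, $t\ge0$, $k\ge0$ and $n\ge1$, the bound \eqref{B} holds with
\[
B=\begin{cases}
2/\big((1-c_1)|Y|\big)&\text{if }\Re y\ge0,\\[2pt]
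1/|Y|&\text{if }n\ge3|Y|,\\[2pt]
2\,(1+1/|\Im Y|)\,(1+1/c_1)^{|\Re Y|}&\text{if }\Re y<0.
\end{cases}
\]

{\rm(b)} Fix $\beta$ and $t>0$. Suppose that \eqref{B} holds with $B=C(1+1/|\Im Y|)A^{|\Re Y|}$ for all $n,k\ge1$ and all $y\in D$ with $\Re y<0$, where $C,A>0$ are constants. Then $A\ge1+1/c_1$. In particular, $B=1/(c_0|\Im Y|)$ fails for every constant $c_0>0$.
\end{Proposition}

\begin{proof}
(a) If $\Re y\ge0$, then $|\tau_{m+1,k}|\le c_1|\tau_{m,k}|$ by \eqref{T}. So $|\rho_{n,k}|\le|\tau_{n+1,k}|/(1-c_1)$, which gives the first line. The second follows from Theorem \ref{thm}(iii).

For the third, by continuity we may take $t>0$. Let $L=\ln(1+1/c_1)<1$, and let $\Gamma$ be $[0,L]$ followed by $L\mp i\RR^+$, where $\pm\Im y>0$. The proof of \eqref{intrho} covers this path. On the segment $|Z|\le c_1$, as before. On the ray $|Z|\le1/(\e^L-1)=c_1$. Hence $|I_n|\le2c_1^n\,\e^{L|\Re Y|}(L+1/|\Im Y|)$.

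(b) Let $1\le n\le j$ and $Y=-j+i\eta$, with $\eta\downarrow0$. The function $\Phi(w_k,\cdot)$ has residue $w_k^j$ at $-j$, while $T_1,\dots,T_n$ are regular there. So $\eta|\rho_{n,k}|\to|w_k|^j$, and \eqref{B} gives
\[
|w_k|^j\binom jn c_1^{-n}\le CA^j .
\]
Let $k\to\infty$, so that $|w_k|\to1$, and sum over $n$. We obtain $(1+1/c_1)^j-1\le CjA^j$ for all $j$, whence $A\ge1+1/c_1$.
\end{proof}

\begin{Note}
The printed bound fails for $k=0$ as well, even if $c_0$ may depend on $c$. Take $\beta=i\pi$ and $t=0$, so that $w_0=-1$ and $z_0=\frac12$. For $n=1$, formula \eqref{rho} extends to this case by continuity. For nonreal $y$ and integers $J\to\infty$ it gives
\[
\rho_{1,0}(0,y-2J)\longrightarrow\frac12\sum_{j\in\ZZ}(-1)^jT_2(y+j)=\frac{\pi}{\sin\pi y}\ne0,
\]
whereas the printed bound is $O(1/J)$. The convergence of \eqref{series} is unaffected, since it rests on Lemma \ref{major}.
\end{Note}

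\begin{thebibliography}{10}

\bibitem{Cas1} N. Castillo, \emph{Dyadic resolvent representations of self-adjoint operators: propagator expansions, spectral measures, and zeta functions}, arXiv:2607.21278 (2026).

\bibitem{Cas2} N. Castillo, \emph{Sampled resolvents of $C_0$-semigroups: aliasing and sharp rates on the Crandall--Pazy scale}, arXiv:2611.15563 (2026).

\bibitem{CCC} N. Castillo, O. Costin and R. D. Costin, \emph{Global rational approximations of functions with factorially divergent asymptotic series}, J. Approx. Theory \textbf{311} (2025), 106178; arXiv:2210.17502.

\bibitem{CC} O. Costin and R. D. Costin, \emph{A new type of factorial series expansions and applications}, arXiv:1608.01010 (2016).

\bibitem{Euler} L. Euler, \emph{Institutiones calculi differentialis}, 1755.

\bibitem{GS} J. Guillera and J. Sondow, \emph{Double integrals and infinite products for some classical constants via analytic continuations of Lerch's transcendent}, Ramanujan J. \textbf{16} (2008), 247--270; arXiv:math/0506319.

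\bibitem{Norlund} N. E. N\"orlund, \emph{Le\c{c}ons sur les s\'eries d'interpolation}, Gauthier-Villars, Paris, 1926.

\bibitem{Vacca} G. Vacca, \emph{A new series for the Eulerian constant}, Quart. J. Pure Appl. Math. \textbf{41} (1910), 363--364.

\bibitem{Weniger} E. J. Weniger, \emph{Summation of divergent power series by means of factorial series}, Appl. Numer. Math. \textbf{60} (2010), 1429--1441; arXiv:1005.0466.

\end{thebibliography}

\end{document}
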